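\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Centralizers and Minimal Summit Graphs in Garside Groups:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Franco and Gonz\'alez-Meneses: in a Garside group, the fundamental group of the minimal summit graph maps onto the centralizer of its base point. The proof uses only the basic properties of the prefix order. It needs no normal form, no prior convexity theorem and no central power of the Garside element. It also applies when there are infinitely many simple elements, in which case centralizers need not be generated by positive elements.
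\end{abstract}

\section*{Introduction}

The elements of a group $G$ that commute with a given $a\in G$ form its {\em centralizer} $Z(a)$. This paper gives a simple proof of the theorem on which the computation of $Z(a)$ rests when $G$ is a {\em Garside group}. These groups, defined by Dehornoy and Paris~\cite{DP} after Garside's work on braids~\cite{G}, include the braid groups $B_n$ and all spherical Artin groups.

Makanin~\cite{Ma} showed how to compute generators for the centralizer of a braid. A much more efficient method, valid in every Garside group, is due to Franco and Gonz\'alez-Meneses~\cite{FGM2}. They associate to $a$ a graph $\Gamma$, whose vertices are certain conjugates of $a$ and whose arrows are labelled by conjugating elements. Their main result \cite[Theorem 3.4]{FGM2} says that, for every vertex $a'$, reading labels defines a surjection $\pi_1(\Gamma,a')\to Z(a')$.

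Their proof has three stages. A central power of the Garside element $\Delta$ shows that $Z(a')$ is generated by positive elements. The convexity theorem of Elrifai--Morton and Picantin~\cite{EM,Pi}, which is quoted, is applied to the greedy normal form of such an element. Each factor is then split into labels of arrows.

The last two stages can be shortened using the fact that the elements conjugating $a'$ to a vertex of $\Gamma$ are closed under greatest common divisors. This was shown for simple elements in \cite[Section 4]{FGM1}, by a short divisibility argument for the infimum and by normal forms for the supremum. As is well known, the supremum can also be treated by passing to inverses. Gebhardt~\cite{Ge} deduces convexity of ultra summit sets from such a closure property, by taking a g.c.d.\ with $\Delta$. The closest argument to ours is due to Zheng \cite[Sections 3 and 4]{Z}, who proves closure for arbitrary conjugating elements by means of generalized cyclings, and then splits a positive conjugating element into minimal ones by a single induction. For treatments in the language of categories, see \cite{B2}, \cite{DM} and \cite[Chapter VIII]{DDGKM}.

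The shortest proof we can assemble from these sources thus consists of closure for the infimum, closure for the supremum, the splitting of positive elements, and the reduction to positive elements through a central power of $\Delta$. We simplify it in two ways. First, we describe the conjugating elements by one double inequality in the group,
$$
 g\Delta^r\preceq a'g\preceq g\Delta^q .
$$
Each of its three terms commutes with g.c.d.'s in the variable $g$, so closure is immediate, for both bounds at once. This is the argument of~\cite{FGM1} for the infimum, written so that the supremum needs no separate treatment. Second, we remove the reduction to positive elements, and with it the existence of a central power of $\Delta$. To reach $z\in Z(a')$, we go down from $1$ to $1\wedge z$ and then up to $z$. This is the usual expression of $z$ as an irreducible fraction~\cite{E,C}, and the closure property, already at hand, shows that its turning point gives a vertex of $\Gamma$.

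We claim no novelty for the closure property or for the g.c.d.\ with $\Delta$. The point is that they suffice, and that the whole proof then takes half a page. The stage we remove is not a formality: it depends on the finiteness of the set of simple elements and can fail without it, whereas the theorem remains true.

The paper is organized as follows. Section~1 recalls Garside groups, and Section~2 defines the graph $\Gamma$. The entire proof is in Section~3. Section~4, which the proof does not use, compares two definitions of the vertex set and treats the case of infinitely many simple elements.

\section{Garside groups and the prefix order}

We recall the definitions, and isolate the four properties that will be used.

\begin{definition}
A {\em Garside monoid} is a cancellative monoid $M$, with an element $\Delta$, such that:
\begin{itemize}
\item For each $x\in M$, the number of factors in a decomposition of $x$ into nontrivial elements is bounded.
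\item Any two elements have a g.c.d.\ and an l.c.m., for left and for right divisibility.
\item The left divisors and the right divisors of $\Delta$ form the same set $S$, which is finite and generates $M$.
\end{itemize}
The elements of $S$ are called {\em simple}. The monoid $M$ embeds in its group of fractions $G$ (see~\cite{DP}), which is called a {\em Garside group}. The elements of $M$ are called {\em positive}.
\end{definition}

We assume $G\neq\{1\}$. For $x,y\in G$, write $x\preceq y$ if $x^{-1}y\in M$, and $x\prec y$ if moreover $x\neq y$. This is the {\em prefix order}. It has the following standard properties, which are essentially the axioms for Garside groups used in~\cite{GGM}.

\begin{enumerate}
\item[(P1)] Any $x,y\in G$ have a greatest lower bound $x\wedge y$, called their g.c.d.
\item[(P2)] For $c\in G$ and $k\in\mathbb Z$, the map $x\mapsto cx\Delta^k$ is an automorphism of the ordered set $G$. In particular, it preserves g.c.d.'s.
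\item[(P3)] If $1\prec x$, then $1\prec x\wedge\Delta$.
\item[(P4)] For given $x\preceq y$, the chains $x=x_0\prec x_1\prec\cdots\prec x_k=y$ have bounded length.
\end{enumerate}

For completeness, here is how they follow from the definition. Left multiplications clearly preserve $\preceq$. The map $s\mapsto s^{-1}\Delta$ permutes $S$, and its square is conjugation by $\Delta$. Hence $\Delta^{-1}M\Delta=M$, which gives (P2). Property (P3) holds because $S$ generates $M$, and (P4) is the first axiom applied to $x^{-1}y$. For (P1), after clearing denominators on the left we may assume that $x,y\in M$. Let $d$ be their left g.c.d.\ in $M$. Given a lower bound $w\in G$ of $x$ and $y$, choose $c\in M$ with $cw\in M$. Then $cw$ divides the g.c.d.\ of $cx$ and $cy$ in $M$, which is $cd$ by cancellativity. So $w\preceq d$.

\section{Minimal simple elements and the summit graph}

Every $v\in G$ lies between two powers of $\Delta$. Its {\em infimum} $\inf(v)$ is the largest $i$ with $\Delta^i\preceq v$, and its {\em supremum} $\sup(v)$ is the smallest $j$ with $v\preceq\Delta^j$.

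Fix $a\in G$. Let $r$ be the largest infimum, and $q$ the smallest supremum, of a conjugate of $a$. The {\em Summit Class} (or {\em Super Summit Set}) of $a$ consists of the conjugates that attain both values~\cite{EM,Pi}. By the choice of $r$ and $q$, it is the set
\begin{equation}\label{summit}
 C^{sum}(a)=\{v \mbox{ conjugate to } a:\ \Delta^r\preceq v\preceq\Delta^q\}.
\end{equation}

\begin{definition}[\cite{FGM1,FGM2}]
For $v\in C^{sum}(a)$, let $S_v^{sum}$ be the set of $\preceq$-minimal elements of
$$
 \{s\in S\setminus\{1\}:\ s^{-1}vs\in C^{sum}(a)\}.
$$
The {\em minimal summit graph} $\Gamma$ has vertex set $C^{sum}(a)$. For each vertex $v$ and each $s\in S_v^{sum}$, it has an arrow labelled $s$ from $v$ to $s^{-1}vs$.
\end{definition}

A path in $\Gamma$ may cross arrows in either direction. Its {\em label} is the product of the labels of its arrows, with exponent $-1$ for those crossed backwards. For each vertex $a'$, taking labels defines a homomorphism
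$$
 p:\ \pi_1(\Gamma,a')\longrightarrow G.
$$

\section{Loops and centralizers}

Fix $a'\in C^{sum}(a)$, and write $v_g=g^{-1}a'g$ for $g\in G$. We work with the set $L$ of all $g\in G$, positive or not, such that $v_g\in C^{sum}(a)$. It contains $Z(a')$. Multiplying the inequalities in~(\ref{summit}) on the left by $g$, we get
\begin{equation}\label{L}
 L=\{g\in G:\ g\Delta^r\preceq a'g\preceq g\Delta^q\}.
\end{equation}

\begin{lemma}\label{closed}
If $g,h\in L$, then $g\Delta\in L$ and $g\wedge h\in L$.
\end{lemma}

\begin{proof}
Both claims follow from (P2). For the first, multiply the inequalities in~(\ref{L}) on the right by $\Delta$. For the second, take term by term the g.c.d.\ of the inequalities for $g$ and for $h$:
$$
 g\Delta^r\wedge h\Delta^r\ \preceq\ a'g\wedge a'h\ \preceq\ g\Delta^q\wedge h\Delta^q .
$$
These three terms are $(g\wedge h)\Delta^r$, $a'(g\wedge h)$ and $(g\wedge h)\Delta^q$.
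\end{proof}

\begin{theorem}[Franco and Gonz\'alez-Meneses]\label{main}
The image of $p:\pi_1(\Gamma,a')\to G$ is $Z(a')$.
\end{theorem}

\begin{proof}
The label of a path conjugates its first vertex to its last one, so the image of $p$ lies in $Z(a')$.

For $g,h\in L$, write $g\sim h$ if some path from $v_g$ to $v_h$ has label $g^{-1}h$. This is an equivalence relation, since paths may be empty, and can be reversed and concatenated. We show that $g\sim h$ always holds. For $g=1$ and $h\in Z(a')$, this gives a loop at $a'$ with label $h$, as required.

Since $g\wedge h$ lies in $L$, below both $g$ and $h$, it suffices to treat the case $g\prec h$. By (P4) there is a longest chain in $L$ from $g$ to $h$. Considering its consecutive terms, we may also assume that no element of $L$ lies strictly between $g$ and $h$.

Put $s=g^{-1}h$. The element $g(s\wedge\Delta)=h\wedge g\Delta$ belongs to $L$ by Lemma~\ref{closed}, and by (P3)
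$$
 g\prec g(s\wedge\Delta)\preceq h .
$$
So it equals $h$, that is, $s=s\wedge\Delta$ is simple. No $t$ with $1\prec t\prec s$ conjugates $v_g$ into $C^{sum}(a)$, for $gt$ would be an element of $L$ strictly between $g$ and $h$. Hence $s$ labels an arrow from $v_g$ to $v_h$, and $g\sim h$.
\end{proof}

Every vertex has the form $v_g$ with $g\in L$, so the same proof shows that $\Gamma$ is connected. This is the other fact behind the algorithm of~\cite{FGM2}, which explores $\Gamma$ from $a'$, chooses a maximal tree, and obtains one generator of $Z(a')$ from each arrow outside the tree.

\begin{example}
In $B_4$, with its usual Garside structure, take $a'=\sigma_1$ and $z=\sigma_3^{-1}\sigma_2\sigma_1^2\sigma_2\in Z(\sigma_1)$. Here $C^{sum}(\sigma_1)=\{\sigma_1,\sigma_2,\sigma_3\}$ and $1\wedge z=\sigma_3^{-1}$. The longest chains in $L$ from $1\wedge z$ to $1$ and to $z$ are $\sigma_3^{-1}\prec 1$ and $\sigma_3^{-1}\prec\sigma_3^{-1}\sigma_2\sigma_1\prec z$. They give the following loop, with label $z$:
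$$
 \sigma_1\xleftarrow{\ \sigma_3\ }\sigma_1\xrightarrow{\ \sigma_2\sigma_1\ }\sigma_2\xrightarrow{\ \sigma_1\sigma_2\ }\sigma_1 .
$$
\end{example}

\section{Complements}

In~\cite{FGM1}, the Summit Class is defined as the set of conjugates of $a$ for which $\sup-\inf$ is minimal. This agrees with~(\ref{summit}) because the largest infimum and the smallest supremum are attained by a single conjugate. That classical fact is usually proved by cycling and decycling~\cite{EM,Pi}. We give a direct proof, so that Theorem~\ref{main} is self-contained under either definition. The idea of taking a least positive conjugating element comes from~\cite{FGM1,GGM}.

\begin{proposition}\label{both}
Let $i,j\in\mathbb Z$, and let $u,v\in G$ be conjugate, with $\Delta^i\preceq u$ and $v\preceq\Delta^j$. Then some conjugate $w$ of $v$ satisfies $\Delta^i\preceq w\preceq\Delta^j$.
\end{proposition}

\begin{proof}
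Let $P=\{g\in M:\ g\Delta^i\preceq vg\}$. If $c^{-1}vc=u$, then $c\Delta^n\in P$ for large $n$, so $P$ is nonempty. As in Lemma~\ref{closed}, it is closed under g.c.d.'s. Hence a minimal element $g$ of $P$, which exists by (P4), is its least element. Put $h=v^{-1}g\Delta^j$. By (P2),
$$
 1\preceq v^{-1}\Delta^j\preceq h
 \qquad\mbox{and}\qquad
 h\Delta^i=v^{-1}(g\Delta^i)\Delta^j\preceq g\Delta^j=vh .
$$
So $h\in P$, and therefore $g\preceq h$, that is, $vg\preceq g\Delta^j$. Take $w=g^{-1}vg$.
\end{proof}

In particular, $\inf(u)\leq\sup(v)$ for any conjugates $u,v$ of $a$. So the integers $r$ and $q$ exist, and the case $i=r$, $j=q$ shows that the set~(\ref{summit}) is nonempty.

None of the above arguments uses the finiteness of $S$. Theorem~\ref{main} therefore holds for {\em quasi-Garside} groups, which are defined by dropping that condition, although $\Gamma$ may then be infinite. In this setting one cannot reduce the theorem to positive elements of the centralizer.

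\begin{example}
The monoid with generators $x_i$ $(i\in\mathbb Z)$ and relations $x_ix_{i+1}=x_jx_{j+1}$ is quasi-Garside, with $\Delta=x_0x_1$, and its group of fractions is free on $x_0,x_1$ (see~\cite{B1}). Let $a=x_0x_1^{-1}$. It belongs to a free basis, so $Z(a)=\langle a\rangle$. The homomorphism to $\mathbb Z$ sending each $x_i$ to $1$ vanishes on $Z(a)$. Hence $Z(a)$ contains no positive element other than $1$.

The same homomorphism shows that no conjugate $v$ of $a$ satisfies $1\preceq v$ or $v\preceq 1$. Both $a=x_0x_2\Delta^{-1}$ and its conjugate $x_1^{-1}x_0=x_2^2\Delta^{-1}$ lie between $\Delta^{-1}$ and $\Delta$, so they are vertices of $\Gamma$. The generator of $Z(a)$ is the label of the loop
$$
 x_0x_1^{-1}\xrightarrow{\ x_0\ }x_1^{-1}x_0\xleftarrow{\ x_1\ }x_0x_1^{-1}.
$$
\end{example}

\begin{thebibliography}{99}

\bibitem{B1} D. Bessis, {\em A dual braid monoid for the free group}, J. Algebra 302 (2006), 55--69.

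\bibitem{B2} D. Bessis, {\em Garside categories, periodic loops and cyclic sets}, arXiv:math/0610778.

\bibitem{C} R. Charney, {\em Geodesic automation and growth functions for Artin groups of finite type}, Math. Ann. 301 (1995), 307--324.

\bibitem{DDGKM} P. Dehornoy, F. Digne, E. Godelle, D. Krammer and J. Michel, {\em Foundations of Garside Theory}, EMS Tracts in Mathematics 22, 2015.

\bibitem{DP} P. Dehornoy and L. Paris, {\em Gaussian groups and Garside groups, two generalisations of Artin groups}, Proc. London Math. Soc. 79 (1999), 569--604.

\bibitem{DM} F. Digne and J. Michel, {\em Garside and locally Garside categories}, arXiv:math/0612652.

\bibitem{EM} E. A. Elrifai and H. R. Morton, {\em Algorithms for positive braids}, Quart. J. Math. Oxford 45 (1994), 479--497.

\bibitem{E} D. B. A. Epstein, J. W. Cannon, D. F. Holt, S. V. F. Levy, M. S. Paterson and W. P. Thurston, {\em Word Processing in Groups}, Chapter 9, Jones and Bartlett, 1992.

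\bibitem{FGM1} N. Franco and J. Gonz\'alez-Meneses, {\em Conjugacy problem for braid groups and Garside groups}, J. Algebra 266 (2003), 112--132.

\bibitem{FGM2} N. Franco and J. Gonz\'alez-Meneses, {\em Computation of centralizers in braid groups and Garside groups}, Rev. Mat. Iberoamericana 19 (2003), 367--384. arXiv:math/0201243.

\bibitem{G} F. A. Garside, {\em The braid group and other groups}, Quart. J. Math. Oxford 20 (1969), 235--254.

\bibitem{Ge} V. Gebhardt, {\em A new approach to the conjugacy problem in Garside groups}, J. Algebra 292 (2005), 282--302.

\bibitem{GGM} V. Gebhardt and J. Gonz\'alez-Meneses, {\em The cyclic sliding operation in Garside groups}, Math. Z. 265 (2010), 85--114.

\bibitem{Ma} G. S. Makanin, {\em On normalizers in the braid group}, Mat. Sb. 86 (1971), 171--179.

\bibitem{Pi} M. Picantin, {\em The conjugacy problem in small Gaussian groups}, Comm. Algebra 29 (2001), 1021--1039.

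\bibitem{Z} H. Zheng, {\em General cycling operations in Garside groups}, arXiv:math/0605741.

\end{thebibliography}

\end{document}
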